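\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Val}{\mathbb{V}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\lt}{\mathrel{\triangleleft}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\up}{\mathit{up}}
\newcommand{\Pre}{\operatorname{Pre}}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\Extra}{\operatorname{Extra}}

\title{Reachability for updatable timed automata\\ with any finite simulation}
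\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Updatable timed automata (UTA) can perform assignments such as $x:=y-2$, and their reachability problem is undecidable. The algorithm of Gastin, Mukherjee and Srivathsan attaches a set of constraints to each state and prunes a zone enumeration with the simulation that these sets induce. It requires the sets to be finite. We remove this requirement: a single algorithm decides reachability for every UTA that admits a finite simulation, without being given the simulation. We also give a static analysis that terminates on all UTA and decides whether the induced simulation is finite, even when the sets are infinite. The automata that it accepts have an Ackermann-complete reachability problem. Finally, we prove that no static analysis can certify all UTA with a finite simulation, that reachability for them has no computable time bound, and that finiteness on the reachable zones alone does not give decidability.
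\end{abstract}

\section{Introduction}

Timed automata~\cite{AD94} measure time with real-valued clocks that can be tested and reset. Updatable timed automata (UTA)~\cite{BDFP04} also allow assignments $x:=c$ and $x:=y+d$, where $d$ may be negative. Such updates are used, for example, to model preemptive scheduling~\cite{FKPY07}. They can also encode counters, so reachability is decidable only for subclasses.

Modern reachability algorithms enumerate sets of clock valuations called zones, and discard a zone when it is simulated by an earlier one~\cite{survey}. The simulation is called \emph{finite} if every infinite sequence of zones contains a zone simulated by an earlier one. This property is what guarantees termination. For UTA, Gastin, Mukherjee and Srivathsan~\cite{GMS19,GMS20} obtain a simulation from a static analysis, which propagates guards backwards and collects a set $\Gg(q)$ of constraints at each state $q$. If these sets are finite, so is the simulation. The reduced propagation of~\cite{GMS20} gives finite sets for the decidable classes of~\cite{BDFP04} with updates of the above form, and for bounded subtraction~\cite{FKPY07}. When some $\Gg(q)$ is infinite, the method gives no answer.

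Finite sets of constraints are only one way of getting a finite simulation. We ask whether the mere existence of a finite simulation makes reachability decidable, and whether a static analysis can always find one. The first answer is yes and the second is no.

\paragraph{Contributions.}
Our main result (Theorem~\ref{thm:main}) is an algorithm that decides reachability for \emph{every UTA that admits a finite simulation}. The simulation may be time-abstract, is not part of the input, and need not be decidable. It even suffices that it has no infinite antichain of regions. The algorithm is a backward zone enumeration with extrapolation, run with increasing precision.

We then extend the forward method of~\cite{GMS20} to infinite sets $\Gg(q)$. Write all constraints as $x-y\lt c$ with $c\in\Int$. The method of~\cite{GMS20} needs the constants $c$ to be bounded on both sides. We show that the induced simulation is finite exactly when they are bounded \emph{from below}. This condition can be decided for all UTA, and when it holds the simulation test between zones is effective (Theorem~\ref{thm:static}). Deciding the condition is \textsc{Pspace}-complete, as for the stronger condition of~\cite{GMS20}. The new class is much more powerful: its reachability problem is Ackermann-complete (Theorem~\ref{thm:ack}), whereas finite sets $\Gg(q)$ force shortest accepting runs to have at most exponential length.

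Lastly, we rule out three natural strengthenings of the main result (Theorem~\ref{thm:limits}): a complete static analysis, a computable bound on the running time, and a hypothesis restricted to reachable zones.

\paragraph{Related work.}
The closest work is~\cite{GMS20}, from which we take the propagation rules and their soundness. The later extension of this framework to generalized timed automata~\cite{AGGJS23} also works with finite sets of constraints. Uezato and Minamide~\cite{UM15} admit more general updates in exchange for weaker diagonal constraints, while we leave the model unchanged.

Our proofs use ideas from well-structured transition systems~\cite{FS01}. Blondin, Finkel and McKenzie~\cite{BFM17} showed that the absence of infinite antichains suffices for coverability, provided that the order and its ideals are given effectively. We use the same decomposition theorem but need no such effectiveness, because directed unions of zones are zones. Refining an abstraction until it becomes exact follows the scheme of~\cite{GRB06}. Ordering valuations by their gaps is familiar from gap-order constraints~\cite{BP14}.

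\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main} proves the main result. Section~\ref{sec:infinite} studies simulations induced by infinite sets of constraints, and Section~\ref{sec:static} gives the static analysis. Section~\ref{sec:limits} treats the complexity of reachability and the impossibility results.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a set of $n\ge1$ clocks and let $X_0=X\cup\{0\}$. A \emph{valuation} is a map $v\colon X\to\mathbb{R}_{\ge0}$, extended by $v(0)=0$. We write $\Val$ for the set of valuations, $\zero$ for the zero valuation, and $v+\delta$ for the result of adding $\delta\ge0$ to all clocks of $X$.

An \emph{atomic constraint} has the form $x-y\lt c$ with $x,y\in X_0$, ${\lt}\in\{<,\le\}$ and $c\in\Int$. We call $c$ its \emph{constant}. Constants are thus signed: $x\le3$ has constant $3$, while $3\le x$ and $3\le x-y$ have constant $-3$. The constraint is \emph{diagonal} if $x,y\in X$, and \emph{trivial} if it is valid or unsatisfiable. A \emph{guard} is a conjunction of non-trivial atomic constraints.

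An \emph{update} $\up$ performs one assignment $x:=y+d$, with $y\in X_0$ and $d\in\Int$, for each clock $x$ simultaneously. The valuation $\up(v)$ is defined when all the new values are non-negative. Substituting the right-hand sides in an atomic constraint $\varphi$ gives an atomic constraint $\up^{-1}(\varphi)$.

\begin{definition}
A \emph{UTA} is a tuple $\Aa=(Q,X,q_0,T,F)$, where $Q$ is a finite set of states, $q_0\in Q$, $F\subseteq Q$, and $T$ is a finite set of transitions $t=(q,g,\up,q')$ with $g$ a guard and $\up$ an update. There is a step $(q,v)\xrightarrow{\delta,t}(q',\up(v+\delta))$ if $v+\delta\models g$ and $\up(v+\delta)$ is defined. The \emph{reachability problem} asks whether some sequence of steps leads from $(q_0,\zero)$ to a state of $F$.
\end{definition}

\paragraph{Zones.}
A \emph{zone} is a set of valuations defined by finitely many atomic constraints. A \emph{region} is a class of valuations that satisfy the same atomic constraints. We put no bound on constants, so there are infinitely many regions. Each region is a zone, and each zone is a union of regions.

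Order the \emph{bounds} $(\lt,c)$ by $(<,c)<(\le,c)<(<,c+1)$, and add a greatest element $\infty$. For a non-empty zone $Z$, let $Z_{xy}$ be the least bound on $x-y$ that holds throughout $Z$. These bounds define $Z$, and $Z\subseteq Z'$ iff $Z_{xy}\le Z'_{xy}$ for all $x,y\in X_0$.

For $t=(q,g,\up,q')$, let $\Pre_t(Z)$ be the set of $v$ such that $(q,v)\xrightarrow{\delta,t}(q',v')$ for some $\delta$ and some $v'\in Z$. It is a computable zone, since difference constraints are effectively closed under projection. For a path $\pi=t_1\cdots t_m$ of $\Aa$, the zone $Z_\pi=\Pre_{t_1}(\cdots\Pre_{t_m}(\Val))$ consists of the valuations from which $\pi$ is \emph{executable}.

\paragraph{Simulations.}
A \emph{simulation} is a preorder $\sq$ that relates configurations with the same state and has the following property. If $(q,v)\sq(q,v')$ and $(q,v)\xrightarrow{\delta,t}(q_1,v_1)$, then $(q,v')\xrightarrow{\delta',t}(q_1,v_1')$ for some $\delta'$, with $(q_1,v_1)\sq(q_1,v_1')$. In particular, for every path $\pi$ from $q$,
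\begin{equation}\label{eq:closed}
v\in Z_\pi\ \text{ and }\ (q,v)\sq(q,v')\quad\text{imply}\quad v'\in Z_\pi .
\end{equation}
The definition in~\cite{GMS20} is stricter, as it asks for equal delays. All the simulations that we construct are of the stricter kind, so our results hold for both definitions.

A \emph{node} is a pair $(q,Z)$ with $Z$ a zone. We write $(q,Z)\sq(q,Z')$ if each $v\in Z$ is simulated at $q$ by some $v'\in Z'$. The simulation is \emph{finite} if, for every $q$ and every infinite sequence of zones $Z_0,Z_1,\dots$, there are $i<j$ with $(q,Z_j)\sq(q,Z_i)$. The \emph{forward enumeration} starts from $(q_0,\{\zero+\delta\mid\delta\ge0\})$ and computes successors by a transition followed by an arbitrary delay. The nodes obtained in this way are called \emph{reachable}. If nodes simulated by earlier ones are discarded, and the simulation is finite and can be tested, then the enumeration decides reachability.

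\paragraph{Reduced $\Gg$-maps.}
For a set $G$ of atomic constraints, let $v\sq_G v'$ mean that $v+\delta\models\varphi$ implies $v'+\delta\models\varphi$ for all $\varphi\in G$ and $\delta\ge0$. For a diagonal $\varphi$, it suffices to take $\delta=0$. For the other constraints we have~\cite{GMS20}
\begin{equation}\label{eq:upper}
\begin{aligned}
v\sq_{x\lt c}v' &\iff v\not\models x\lt c\ \text{ or }\ v'(x)\le v(x),\\
v\sq_{c\lt x}v' &\iff v'\models c\lt x\ \text{ or }\ v(x)\le v'(x).
\end{aligned}
\end{equation}
Following~\cite{GMS20}, $\pre(\varphi,g,\up)$ equals $\psi=\up^{-1}(\varphi)$ except in three cases. In these rules only, constraints are written with $c,d,e\in\Nat$ and $x,y\in X$.
\begin{enumerate}
\item[(R1)] If $\psi$ is $x\lt d$ and $g$ contains some $x\lt' c$, the result is $\top$.
\item[(R2)] If $\psi$ is $d\lt x$ and $g$ contains $x\lt' c$ with $c<d$, the result is $c\le x$, for the least such $c$.
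\item[(R3)] If $\psi$ is $x-y\lt d$ or $d\lt x-y$, and $g$ contains $x\lt' c$ or $x-y\lt' c$ with $c<d$, or $e\lt' x-y$ with $d<e$, the result is $\top$.
\end{enumerate}
The \emph{reduced map} $\Gg$ is the least family of sets such that, for each transition $(q,g,\up,q')$, the set $\Gg(q)$ contains the atoms of $g$, the constraints $\pre(0\le x,g,\up)$ for $x\in X$, and the constraints $\pre(\varphi,g,\up)$ for $\varphi\in\Gg(q')$. Trivial constraints are left out. Constraints of the first two kinds are called \emph{seeds}.

\begin{theorem}[{\cite[Section 3]{GMS20}}]\label{thm:gms}
Whether or not $\Gg$ is finite, the relation given by $(q,v)\sq_\Gg(q,v')$ iff $v\sq_{\Gg(q)}v'$ is a simulation with equal delays.
\end{theorem}

\section{Reachability with an unknown simulation}\label{sec:main}

We work with a hypothesis that is weaker than finiteness.

\begin{definition}
A simulation is \emph{narrow} if, for every $q$ and every infinite sequence of regions $R_0,R_1,\dots$, there are $i\ne j$ with $(q,R_j)\sq(q,R_i)$.
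\end{definition}

Since regions are zones, every finite simulation is narrow.

\paragraph{The algorithm.}
For a non-empty zone $Z$, the extrapolation $\Extra_K(Z)$~\cite{DT98} is the zone defined by all atomic constraints with constant in $[-K,K]$ that hold throughout $Z$. Let $\mathcal{B}_K$ be the least set of nodes that contains $(q,\Val)$ for $q\in F$ and is closed under the following rule: if $(q',Z)\in\mathcal{B}_K$, $t$ goes from $q$ to $q'$ and $\Pre_t(Z)\ne\emptyset$, then $(q,\Extra_K(\Pre_t(Z)))\in\mathcal{B}_K$. This set is finite and computable. For $K=0,1,2,\dots$ the algorithm does the following.
\begin{enumerate}
\item If $\zero\in Z_\pi$ for some path $\pi$ of length at most $K$ from $q_0$ to $F$, it answers \emph{reachable}.
\item If no node $(q_0,Z)\in\mathcal{B}_K$ has $\zero\in Z$, it answers \emph{unreachable}.
\end{enumerate}

\begin{theorem}\label{thm:main}
Every answer of this algorithm is correct. The algorithm terminates on every UTA that admits a narrow simulation, and in particular on every UTA that admits a finite simulation.
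\end{theorem}

For the proof, let $\Zz_q$ be the family of non-empty zones $Z_\pi$, where $\pi$ ranges over the paths from $q$ to $F$. We order it by inclusion. The simulation is used only in the next lemma.

\begin{lemma}\label{lem:antichain}
If $\Aa$ admits a narrow simulation, then no $\Zz_q$ contains an infinite antichain.
\end{lemma}

\begin{proof}
Suppose that $Z^0,Z^1,\dots\in\Zz_q$ are pairwise incomparable. Passing to a subsequence, we may assume that each sequence of bounds $(Z^i_{xy})_i$ is constant, strictly increasing or strictly decreasing. As $Z^0$ and $Z^1$ are incomparable, the sequence increases for some pair $(x,y)$ and decreases for some pair $(x',y')$.

For $i\ge1$, choose $v_i\in Z^i$ that violates the bound $Z^{i-1}_{xy}$. Then $v_i\notin Z^j$ for all $j<i$. Also $v_i\notin Z^j$ for all sufficiently large $j$, because the constant of $Z^j_{x'y'}$ tends to $-\infty$. After passing to a further subsequence, we have $v_i\in Z^j$ iff $i=j$.

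Let $R_i$ be the region of $v_i$. By narrowness, there are $i\ne j$ and $v'\in R_i$ with $(q,v_j)\sq(q,v')$. By~\eqref{eq:closed}, $v'\in Z^j$. Since $Z^j$ is a union of regions, $v_i\in Z^j$, a contradiction.
\end{proof}

A non-empty family is \emph{directed} if any two members are included in a common member. We use the following theorem of Erd\H{o}s and Tarski, in the form given in~\cite[Theorem 3.3]{BFM17}: a countable ordered set without infinite antichains is a finite union of directed subsets.

\begin{lemma}\label{lem:cover}
Suppose that no $\Zz_q$ contains an infinite antichain. Then there are finite families of zones $\Ww_q$ such that:
\begin{enumerate}
\item $\bigcup\Ww_q=\bigcup\Zz_q$, and each member of $\Zz_q$ is included in a member of $\Ww_q$;
\item if $t$ goes from $q$ to $q'$ and $W'\in\Ww_{q'}$, then $\Pre_t(W')$ is empty or is included in a member of $\Ww_q$.
\end{enumerate}
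\end{lemma}

\begin{proof}
Write $\Zz_q$ as a finite union of directed families $\mathcal{D}$, and let $\Ww_q$ consist of the sets $\bigcup\mathcal{D}$. Item 1 is immediate. We check that $\bigcup\mathcal{D}$ is a zone. Each supremum $\sup_{Z\in\mathcal{D}}Z_{xy}$ is attained or equals $\infty$. Let $W$ be the zone defined by these suprema, so that $\bigcup\mathcal{D}\subseteq W$. Given $v\in W$, choose for each pair $(x,y)$ a member of $\mathcal{D}$ whose bound on $x-y$ is satisfied by $v$. Some member of $\mathcal{D}$ includes all the chosen ones, and it contains $v$. Hence $W=\bigcup\mathcal{D}$.

For item 2, let $W'=\bigcup\mathcal{D}'$ with $\Pre_t(W')\ne\emptyset$. The non-empty zones $\Pre_t(Z)$ with $Z\in\mathcal{D}'$ form a directed subfamily $\mathcal{E}$ of $\Zz_q$, whose union is $\Pre_t(W')$. Suppose that each $W\in\Ww_q$ fails to include some member of $\mathcal{E}$. A common upper bound in $\mathcal{E}$ of these finitely many members is then included in no $W\in\Ww_q$. This contradicts item 1.
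\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The answer \emph{reachable} is clearly correct. By induction on paths, each member of $\Zz_q$ is included in some $Z$ with $(q,Z)\in\mathcal{B}_K$. So the answer \emph{unreachable} is correct too. If $F$ is reachable, the first test eventually succeeds.

Suppose now that $F$ is unreachable and that $\Aa$ has a narrow simulation. Take the families $\Ww_q$ given by Lemmas~\ref{lem:antichain} and~\ref{lem:cover}. Choose $K$ so that all their members are defined with constants in $[-K,K]$. For such a member $W$, the inclusion $Z\subseteq W$ implies $\Extra_K(Z)\subseteq W$. We claim that for every $(q,Z)\in\mathcal{B}_K$, the zone $Z$ is included in a member of $\Ww_q$. For the initial nodes this is item 1 of Lemma~\ref{lem:cover}, and item 2 gives the induction step. As $\zero\notin\bigcup\Zz_{q_0}=\bigcup\Ww_{q_0}$, the second test succeeds for this $K$.
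\end{proof}

The backward direction matters here. Already for some reset-only automata with diagonal guards, every extrapolation of finite range makes the forward enumeration unsound~\cite{Bouyer04}.

\section{Finite simulations from infinite $\Gg$-maps}\label{sec:infinite}

We begin with an example. Let $q$ be a state with a loop $y:=y+1$ and an exit guarded by $x-y\le0$. Then $\Gg(q)=\{x-y\le c\mid c\ge0\}$ is infinite. No finite set of constraints induces a simulation at $q$. Indeed, a finite set cannot distinguish $(x,y)=(m,0)$ from $(m+1,0)$ when $m$ is large, yet only the first valuation can exit after $m$ loops. Still, $\sq_{\Gg(q)}$ is finite. It only compares the natural numbers $\max(0,\lceil v(x)-v(y)\rceil)$, and smaller numbers simulate larger ones. We now generalize this observation.

\paragraph{Compressing valuations.}
Given $v$, list $X_0$ as $x_0=0,x_1,\dots,x_n$ by non-decreasing value, breaking ties in a fixed way. The \emph{gaps} of $v$ are $\gamma_i=v(x_i)-v(x_{i-1})$ for $1\le i\le n$. For $K\in\Nat$, a \emph{$K$-compression} of $v$ is a valuation obtained by decreasing some gaps by integers, in such a way that each decreased gap stays greater than $K$.

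\begin{lemma}\label{lem:compress}
Let $v'$ be a $K$-compression of $v$, and let $\varphi$ have constant $c$. If $c\ge-K$ then $v\sq_\varphi v'$. If $c\le K$ then $v'\sq_\varphi v$.
\end{lemma}

\begin{proof}
A delay only increases the first gap, so $v'+\delta$ is a $K$-compression of $v+\delta$. It therefore suffices to treat $\delta=0$. Let $\varphi$ be $x-y\lt c$, and put $a=v(x)-v(y)$ and $a'=v'(x)-v'(y)$. Then $a=a'$, or $K<a'<a$, or $a<a'<-K$. In all three cases, $a\lt c$ implies $a'\lt c$ when $c\ge-K$, and $a'\lt c$ implies $a\lt c$ when $c\le K$.
\end{proof}

Put $h(v)=(\lfloor\gamma_i\rfloor)_i\in\Nat^n$. Let $v^\circ$ be obtained from $v$ by replacing each gap with its fractional part. The \emph{$K$-type} of $v$ consists of the ordering of the clocks, the region of $v^\circ$, and the vector $(\min(\lfloor\gamma_i\rfloor,K+1))_i$. There are finitely many $K$-types, since all values of $v^\circ$ are below $n$.

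The difference $v-v^\circ$ is an integer vector determined by the ordering and by $h(v)$. Hence two valuations lie in the same region iff they have the same $K$-type and the same vector $h$. We may therefore speak of the $K$-type of a region $R$, and of $h(R)$. Changing the integer parts of the gaps gives the following fact.
\begin{itemize}
\item[$(*)$] If $R$ and $R'$ have the same $K$-type and $h(R')\le h(R)$ componentwise, then every $v\in R$ has a $K$-compression in $R'$, and every $v'\in R'$ is a $K$-compression of some $v\in R$.
\end{itemize}
Indeed, wherever the two vectors differ, both entries are at least $K+1$.

\begin{proposition}\label{prop:finite}
Let $G$ be any set of non-trivial atomic constraints.
\begin{enumerate}
\item The preorder $\sq_G$ is finite iff the constants of $G$ are bounded from below.
\item If the constants of $G$ are bounded from above, then $\sq_G$ is narrow.
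\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that all constants are at least $-K$. For a zone $Z$ and a $K$-type $\theta$, let $U_\theta(Z)$ be the upward closure in $\Nat^n$ of the vectors $h(R)$, for the regions $R\subseteq Z$ of type $\theta$. Upward closed subsets of $\Nat^n$ form no infinite antichain~\cite[Theorem 1.2]{Maclagan01}, and no infinite strictly increasing chain by Dickson's lemma. So they are well-quasi-ordered by $\supseteq$, and the same holds for finite tuples of them. Thus every infinite sequence of zones has $i<j$ with $U_\theta(Z_j)\subseteq U_\theta(Z_i)$ for all $\theta$. For each region $R\subseteq Z_j$ there is then a region $R'\subseteq Z_i$ of the same type with $h(R')\le h(R)$. By $(*)$ and Lemma~\ref{lem:compress}, $Z_j\sq_G Z_i$.

Suppose next that the constants are unbounded from below. For some fixed $x$ and $y$, the set $G$ contains constraints $\varphi_i=(x-y\lt_i-c_i)$ with $c_i\ge1$ and $c_{i+1}>c_i+1$. Non-triviality gives $y\in X$. Let $v_i$ map $y$ to $c_i+1$ and the other clocks to $0$. For $i<j$, the constraint $\varphi_j$ holds in $v_j$ but not in $v_i$. The zones $\{v_i\}$ show that $\sq_G$ is not finite.

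Finally, suppose that all constants are at most $K$. By Dickson's lemma, an infinite sequence of regions contains $R_i,R_j$ with $i<j$, the same $K$-type, and $h(R_i)\le h(R_j)$. By $(*)$ and Lemma~\ref{lem:compress}, $R_i\sq_G R_j$.
\end{proof}

Narrowness is a condition on each state separately. So Theorems~\ref{thm:gms} and~\ref{thm:main} yield the following.

\begin{corollary}\label{cor:onesided}
Reachability is decidable for UTA in which, for each state $q$, the constants of $\Gg(q)$ are bounded from below or bounded from above.
\end{corollary}

As an application, take a UTA with a finite reduced map, such as an automaton with syntactically bounded subtraction~\cite{GMS20}. Add clocks that are tested only by guards $c\lt x$ and are updated by $x:=c$ or $x:=x+d$, with $d\in\Int$. The new clocks contribute only constraints $c\lt x$, whose signed constants are at most $0$. Reachability therefore stays decidable, although these clocks allow \emph{unbounded} subtraction.

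\paragraph{Testing the simulation.}
The forward enumeration needs a test for $Z\sq_GZ'$. We reduce it to the test for a finite set. Let $G^B$ consist of the constraints of $G$ with constant at most $B$, together with $x\le B$ for each clock $x$ such that $G$ contains some $x\lt c$ with $c>B$.

\begin{proposition}\label{prop:test}
Let $G$ be a set of non-trivial constraints with constants at least $-K$. Let $Z'$ be defined with constants at least $-K$, and put $B=n(K+1)$. Then $G^B$ is finite, and $Z\sq_GZ'$ iff $Z\sq_{G^B}Z'$.
\end{proposition}

\begin{proof}
The constants of $G^B$ lie in $[-K,B]$, so it is finite. By~\eqref{eq:upper}, $\sq_G$ is included in $\sq_{G^B}$.

Conversely, let $v\sq_{G^B}v'$ with $v'\in Z'$. Take a $K$-compression $v''$ of $v'$ whose gaps are all at most $K+1$. Lemma~\ref{lem:compress} gives $v''\in Z'$ and $v\sq_{G^B}v'\sq_{G^B}v''$. Moreover, all values of $v''$ are at most $B$. Let $\varphi\in G$ have constant $c>B$. If $\varphi$ is diagonal, then $v''\models\varphi$, so $v\sq_\varphi v''$. Otherwise $\varphi$ is $x\lt c$, and $G^B$ contains $x\le B$. If $v(x)\le B$, then $v''(x)\le v(x)$ by~\eqref{eq:upper}. If $v(x)>B$, the same inequality holds because $v''(x)\le B$. Hence $v\sq_\varphi v''$ again, and $v\sq_Gv''$.
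\end{proof}

For a finite set, the test is a sentence of linear real arithmetic by~\eqref{eq:upper}, and so is decidable. A dedicated procedure is discussed in~\cite{GMS19}.

\section{A static analysis that always terminates}\label{sec:static}

We must now decide whether the constants of $\Gg$ are bounded from below, and compute the sets $\Gg(q)^B$. Let $H$ be the largest absolute value of a constant in a guard or an update. Put
\[
D=2H+1,\qquad S=2|Q|(n+1)^2,\qquad N=H+SD .
\]
A \emph{context} is a tuple $\kappa=(q,x,y,\lt)$, and there are at most $S$ of them. The pair $(\kappa,c)$ stands for the constraint $x-y\lt c$ at state $q$. Write $(\kappa,c)\to(\kappa',c')$ if both constraints are non-trivial and the second is obtained by applying $\pre$ to the first along some transition. The members of $\Gg$ are the endpoints of \emph{propagation sequences}, that is, of $\to$-paths starting at seeds. Seeds have constants in $[-H,H]$.

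A step $(\kappa,c)\to(\kappa',c')$ has two properties.
\begin{enumerate}
\item[(P1)] We have $c-D\le c'\le\max(c+D,0)$.
\item[(P2)] If $c,c',c+m,c'+m$ are all greater than $H$, or all less than $-H$, then $(\kappa,c+m)\to(\kappa',c'+m)$.
\end{enumerate}
For (P1), substitution changes a constant by at most $2H$, and (R2) raises a negative constant to a value in $[-H,0]$. For (P2), the step cannot use (R2), since $|c'|>H$. Moreover, outside $[-H,H]$, whether a constraint is trivial and whether a rule applies to it depend only on the guard, the two clocks and the sign of the constant.

Item 1 below is a one-sided form of the cycle argument in~\cite[Section 5]{GMS20}. Items 2 and 3 use the classical hill-cutting technique for one-counter systems~\cite{VP75}.

\begin{lemma}\label{lem:cutoff}
Let $B\ge H$.
\begin{enumerate}
\item The constants of $\Gg$ are bounded from below iff they are all at least $-N$.
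\item Each member of $\Gg$ with constant at most $B$ has a propagation sequence whose constants are all at most $B+(SD)^2$.
\item A context that occurs in $\Gg$ with a constant greater than $B$ occurs with a constant in $(B,B+SD]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a sequence that ends below $-N$, and consider its longest suffix with all constants below $-H$. By (P1), this suffix starts at $-H-D$ or above, and each new strict minimum is at most $D$ below the previous one. Counting the first position, there are thus more than $S$ strict minima. Two of them have the same context. By (P2), the segment between them can be repeated forever, and the constants tend to $-\infty$.

(2) Take a shortest sequence $(\kappa_i,c_i)_i$ leading to the given member. Suppose that some position has a constant greater than $B+(SD)^2$. For each integer $\ell$ with $B<\ell\le B+(SD)^2+1$, let $[i_\ell,j_\ell]$ be the maximal interval around that position on which the constants are at least $\ell$. Both ends of the sequence are below $\ell$, so (P1) gives $c_{i_\ell},c_{j_\ell}\in[\ell,\ell+D)$. The tuple
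\[
(\kappa_{i_\ell},\ \kappa_{j_\ell},\ c_{i_\ell}-\ell,\ c_{j_\ell}-\ell)
\]
takes at most $(SD)^2$ values, so it is the same for two levels $\ell<\ell'$. Replace the segment $[i_\ell,j_\ell]$ by the segment $[i_{\ell'},j_{\ell'}]$ shifted down by $\ell'-\ell$. By (P2), the result is a propagation sequence with the same endpoint. It is shorter, since $c_{i_{\ell'}}\ne c_{i_\ell}$ forces $i_{\ell'}>i_\ell$. This is a contradiction.

(3) Take a shortest sequence that ends in the given context with a constant greater than $B$. Suppose that this constant exceeds $B+SD$. In the longest suffix with constants greater than $B$, mark each position whose constant is strictly smaller than all later ones. The last position is marked. By (P1), the first marked constant is at most $B+D$, and consecutive marked constants differ by at most $D$. So more than $S$ positions are marked, and two of them, $i<j$, have the same context. Delete the segment between them and shift the remainder down by $c_j-c_i$. The shifted constants are at least $c_i>B$. By (P2) we get a shorter sequence of the required kind, a contradiction.
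\end{proof}

\paragraph{The analysis.}
Starting from the seeds, apply $\pre$ repeatedly, and discard every constraint whose constant exceeds $H+(SD)^2$. \emph{Reject} as soon as a constant below $-N$ appears. \emph{Accept} if the computation stabilizes first.

\begin{theorem}\label{thm:static}
This analysis terminates on every UTA, in time polynomial in $|\Aa|$ and $H$. It accepts iff the simulation $\sq_\Gg$ is finite. In that case $\sq_\Gg$ can be tested on nodes, so the forward enumeration decides reachability. Deciding whether $\sq_\Gg$ is finite is \textsc{NL}-complete for unary constants and \textsc{Pspace}-complete for binary constants.
\end{theorem}

\begin{proof}
The analysis stores only constraints with constants in $[-N,H+(SD)^2]$, which gives the time bound. By items 1 and 2 of Lemma~\ref{lem:cutoff} with $B=H$, it rejects iff the constants of $\Gg$ are unbounded from below. By Proposition~\ref{prop:finite}, this happens iff $\sq_\Gg$ is not finite.

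Suppose that the analysis accepts. To test $(q,Z)\sq_\Gg(q,Z')$, apply Proposition~\ref{prop:test} with a large enough $K\ge N$. By items 2 and 3 of Lemma~\ref{lem:cutoff}, the set $\Gg(q)^B$ can be read off the same propagation run with the cut-off $B+SD+(SD)^2$.

Rejection can also be detected by guessing a propagation sequence within the cut-off, storing one constraint at a time. This takes logarithmic space for unary constants and polynomial space for binary constants. The upper bounds follow from $\textsc{NL}=\mathrm{co}\textsc{NL}$ and Savitch's theorem.

For the lower bounds, we change one loop in the reduction of~\cite[Section 5]{GMS20}. Take a one-counter automaton whose counter must stay in $[0,b]$, with transitions $(\ell,p,\ell')$ that add $p\in[-b,b]$. Deciding whether a state $\ell_t$ is reachable from $(\ell_0,0)$ is \textsc{Pspace}-complete~\cite{FJ15}. For $b=0$ the problem is graph reachability. Turn each $(\ell,p,\ell')$ into a UTA transition from $\ell'$ to $\ell$ with guard $x\le b\wedge y\le0$ and update $x:=x-p$. Add a transition guarded by $x-y\le0$ from $\ell_0$ to a new sink. Add also a new state with an unguarded transition to $\ell_t$ and an unguarded loop $x:=x+1$.

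The constraint $x-y\le c$ at $\ell$ propagates to $x-y\le c+p$ at $\ell'$, and (R3) removes it exactly when $c+p\notin[0,b]$. So the diagonal constraints at $\ell$ are the $x-y\le c$ such that $(\ell,c)$ is reachable. By (R1) and (R2), the non-diagonal constants at these states lie in $[-b,b]$. The new loop moves non-diagonal constants towards $0$, and turns $x-y\le c$ into $x-y\le c-1$. Hence the constants of $\Gg$ are unbounded from below iff $\ell_t$ is reachable.
\end{proof}

\section{Complexity of reachability and limits of the approach}\label{sec:limits}

All lower bounds in this section come from one encoding. A \emph{counter machine} $\Mm$ has counters $1,\dots,k$ over $\Nat$. An instruction $I=(p,\mathit{op},p')$ increments a counter, decrements a positive counter, or tests that a counter is zero. Let $e\in\{-1,0,1\}^k$ be its effect.

The UTA $\Aa_\Mm$ has clocks $r$, $x_j$ and $z_j$ for $1\le j\le k$. Counter $j$ is represented by $u_j=x_j-r$. The states are those of $\Mm$, together with a state $q_I$ for each instruction $I$. Each $I$ gives the following transitions.
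\begin{itemize}
\item An \emph{entry} from $p$ to $q_I$ sets $z_j:=r$ for all $j$. If $I$ tests counter $j$ for zero, the entry has the guard $x_j-r\le0$.
\item For each $j$, a \emph{loop} on $q_I$ has the guard $r-z_j\le0$ and the update $z_j:=z_j+1$.
\item An \emph{exit} from $q_I$ to $p'$ has the guard $\bigwedge_j(r-z_j\le0\wedge x_j-z_j\le-e_j)$ and sets $x_j:=z_j$ for all $j$.
\end{itemize}
Going through $q_I$ replaces $u$ by an arbitrary $u'\in\Nat^k$ with $u'\ge u+e$. This is the semantics of $\Mm$ with \emph{incrementing errors}.

\begin{lemma}\label{lem:gadget}
The constants in the reduced map of $\Aa_\Mm$ are at least $-1$.
\end{lemma}

\begin{proof}
Consider the family that has the constraints $x_j-r\le c$ at the states of $\Mm$, and the constraints $z_j-r\le c$, $r-z_j\le c$ and $x_j-z_j\le c$ at the states $q_I$, for all $c\ge-1$. It contains the seeds, and we check that it is closed under propagation. An exit turns $x_j-r\le c$ into $z_j-r\le c$. An entry turns $x_j-z_j\le c$ into $x_j-r\le c$ and makes the other constraints trivial. The $j$th loop lowers only the constant of $z_j-r\le c$. If the new constant is negative, the constraint contradicts the guard $r-z_j\le0$, and (R3) removes it.
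\end{proof}

\subsection{The class accepted by the static analysis}

We refer to~\cite{Schmitz16} for the complexity class \textsc{Ackermann}, which contains problems that are not primitive recursive.

\begin{theorem}\label{thm:ack}
Reachability for UTA whose simulation $\sq_\Gg$ is finite is \textsc{Ackermann}-complete.
\end{theorem}

\begin{proof}
State reachability for counter machines with incrementing errors is \textsc{Ackermann}-hard~\cite{Schnoebelen10,Schmitz16}. The lower bound follows from Lemma~\ref{lem:gadget} and Proposition~\ref{prop:finite}.

For the upper bound, take a run to $F$ with the fewest steps, and let $(q_i,v_i)$ be its configurations. All constants of $\Gg$ are at least $-N$. Suppose that some delay $\delta$, taken from a valuation $v$, exceeds $N+1$. Choose $\delta'\in(N,N+1]$ with $\delta-\delta'\in\Nat$. Then $v+\delta'$ is an $N$-compression of $v+\delta$. By Lemma~\ref{lem:compress} and Theorem~\ref{thm:gms}, the rest of the run can be replayed from it with the same delays. So we may assume that all delays are at most $N+1$. The entries of $h(v_i)$ are then at most $i(N+1+H)$.

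Suppose that $i<j$, that $q_i=q_j$, that $v_i$ and $v_j$ have the same $N$-type, and that $h(v_i)\le h(v_j)$. Let $\pi$ be the path followed after position $j$. By $(*)$ and Lemma~\ref{lem:compress}, $v_j$ is simulated by a valuation in the region of $v_i$. By~\eqref{eq:closed}, $Z_\pi$ meets this region, so $v_i\in Z_\pi$. This gives a shorter run, which is impossible.

The run therefore yields a sequence with no increasing pair in a disjoint union of exponentially many copies of $\Nat^n$, and the norm of its elements grows at most linearly. The length of such a sequence has an Ackermannian bound in the dimension, the number of copies and the growth rate~\cite{FFSS11}. It remains to test all paths up to that length.
\end{proof}

For comparison, suppose that $\Gg$ itself is finite. Its constants then lie in $[-K,K]$ for an exponential $K$~\cite[Section 5]{GMS20}. Two regions of the same $K$-type compress to a common region, so by Lemma~\ref{lem:compress} they execute the same paths. Shortest runs to $F$ thus have at most exponential length. In particular, there is no primitive recursive reduction from reachability in the new class to reachability in the class of~\cite{GMS20}.

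\subsection{The class of all UTA with a finite simulation}

\begin{theorem}\label{thm:limits}
\begin{enumerate}
\item The set of UTA that admit a finite simulation is not recursively enumerable. Hence no sound static analysis finds a finite simulation whenever one exists.
\item No algorithm decides reachability for all UTA with a finite simulation within a computable time bound.
\item No algorithm decides reachability for all UTA that admit a simulation which is finite on sequences of reachable nodes.
\end{enumerate}
\end{theorem}

We extend $\Aa_\Mm$ with clocks that record the intended effect of the instructions, so that errors can be detected. Similar bookkeeping is used for reset nets and lossy machines~\cite{DFS98,Mayr03}. We first make three observations.

In all the extensions, guards are diagonal and updates have the form $x:=y+d$ with $y\in X$ and $d\ge0$. Delays then play no role. The zone $Z_\pi$ is defined by the \emph{pulled-back guards} of $\pi$, obtained by applying $\up^{-1}$ to each guard back to the start of $\pi$. Let $(q,v)\preceq(q,v')$ mean that every path from $q$ that is executable from $v$ is executable from $v'$. This is a simulation with equal delays. Let $G_K$ be the set of non-trivial diagonal constraints with constant at least $-K$.
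\begin{enumerate}
\item[(O1)] If the non-trivial pulled-back guards of all executable paths lie in $G_K$, then $\preceq$ includes $\sq_{G_K}$, and so is finite by Proposition~\ref{prop:finite}. The guards on $r,x_j,z_j$ satisfy this condition with $K=1$. This follows from the proof of Lemma~\ref{lem:gadget}, because the contradiction found there cannot occur on an executable path.
\end{enumerate}
After each exit we have $u\ge0$, and an exit changes $u_j$ by at least $e_j$. This gives two facts about executions of $\Aa_\Mm$.
\begin{enumerate}
\item[(O2)] If an execution from any configuration ends with $u_j\le0$, then the sum of the $e_j$ over its exits, other than the first, is at most $0$.
\item[(O3)] If an execution between states of $\Mm$ starts with $u=0$ and ends with $u\le0$, then the sum of all $e_j$, over all exits and counters, is at most $0$. Equality holds iff the execution is an error-free run of $\Mm$.
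\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
For items 1 and 3, let $\Mm$ be deterministic, with initial state $p_0$ and a state $p_f$ that has no outgoing instruction. Say that $\Mm$ \emph{accepts} if it has an error-free run from $(p_0,0)$ to $(p_f,0)$. The non-accepting machines do not form a recursively enumerable set. Add clocks $a,b$ to $\Aa_\Mm$ and put $s=a-b$. Exits of increments perform $a:=a+1$, and exits of decrements perform $b:=b+1$.

\smallskip
(1) Add a transition $\rho$ from $p_f$ to $p_0$, with guard $s\le0\wedge\bigwedge_ju_j\le0$ and updates $a:=a+1$ and $x_j:=r$ for all $j$. This transition preserves the family of Lemma~\ref{lem:gadget}. We show that a finite simulation exists iff $\Mm$ does not accept.

Suppose that $\Mm$ accepts. Let $\sigma$ be a path that follows the accepting run without errors and then takes $\rho$. It increases $s$ by $1$. Let $v_m$ map $b$ to $m$ and all other clocks to $0$. The path $\sigma^{m+1}$ is executable from $v_m$, but not from any $v_l$ with $l<m$. By~\eqref{eq:closed}, the zones $\{v_m\}$ show that no simulation is finite.

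Suppose that $\Mm$ does not accept, and consider an occurrence of $\rho$ in an executable path. Write the prefix before it as $\pi_0\rho\pi_1\cdots\rho\pi_l$, where the $\pi_i$ do not contain $\rho$. By (O2), $\pi_0$ increases $s$ by at most $1$. By (O3), each other $\pi_i$ decreases $s$ by at least $1$, which compensates for the preceding $\rho$. So the guard $s\le0$ pulls back to $s\le c$ with $c\ge-1$. By (O1), $\preceq$ is finite.

\smallskip
(3) Instead of $\rho$, add a transition $\tau$ from $p_f$ to a new state, the only one in $F$, with guard $s\ge0\wedge\bigwedge_ju_j\le0$. The initial state is $p_0$. By (O3), $F$ is reachable iff $\Mm$ accepts. It remains to show that $\preceq$ is always finite on reachable nodes.

Call a reachable node \emph{live} if some path containing $\tau$ is executable from it. Every run to $F$ follows the unique run of $\Mm$ without errors, which fixes the number of loops taken at each stage. So there are finitely many paths executable from $(q_0,\zero)$ to $F$, and hence finitely many live nodes. If $v$ belongs to a reachable node $(q,Z)$ that is not live, then all paths executable from $v$ have their non-trivial pulled-back guards in $G_1$. Thus $v\sq_{G_1}v'$ implies $(q,v)\preceq(q,v')$. An infinite sequence of reachable nodes at $q$ either repeats a node or contains infinitely many nodes that are not live. In the second case, Proposition~\ref{prop:finite} applied to $G_1$ gives the required pair.

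\smallskip
(2) Let $\Nn$ be a deterministic machine with initial state $p_0$, and let $p_f$ be a state with no outgoing instruction. Let $\Mm$ be obtained by reversing all instructions of $\Nn$ and exchanging increments with decrements. Extend $\Aa_\Mm$ with clocks $a_j,b_j$ for each counter. Let each exit change $s_j=a_j-b_j$ by $e_j$, by incrementing $a_j$ or $b_j$ as needed. Add the guard $s_j\le0$ to the entries of zero tests on counter $j$. Add a transition $\tau$ from $p_0$ to a new state, the only one in $F$, with guard $\bigwedge_j(u_j\le0\wedge s_j\le0\wedge s_j\ge0)$. The initial state is $p_f$.

Consider an execution from any configuration that ends with $\tau$. The $s_j$ are integers throughout, since they end at $0$. The difference $u_j-s_j$ never decreases and ends at most $0$, so $s_j\ge u_j$ throughout. In particular $s_j\ge0$ after each exit, and from then on a zero test on counter $j$ forces $s_j=0$. Hence the states and vectors $(s_j)_j$ reached after the exits, read from last to first, form a prefix of the run of $\Nn$ from $(p_0,0)$. If the execution starts in the initial configuration, this prefix extends by one step to $(p_f,0)$. Conversely, a run of $\Nn$ to $(p_f,0)$ can be followed backwards without errors. So $F$ is reachable iff $\Nn$ accepts.

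Suppose that $\Nn$ halts, and let $V$ bound its counter values. Any execution that ends with $\tau$ starts with $s_j\le V+1$. The guard $s_j\ge0$ of $\tau$ therefore pulls back to a constraint with constant at least $-V-1$. Each guard $s_j\le0$ occurs together with $u_j\le0$, so by (O2) it pulls back to a constraint with constant at least $-1$. By (O1), the UTA has a finite simulation.

Now assume that some algorithm as in item 2 exists. Given any $\Nn$, run it on the corresponding UTA, and stop it when its time bound expires. This is a total procedure that separates the machines that accept from those that halt without accepting. These two sets are recursively inseparable, a contradiction.
\end{proof}

\section{Conclusion}

The existence of a finite simulation is enough to decide reachability for a UTA, even though no static analysis can find one in all cases. For the reduced map of~\cite{GMS20}, a lower bound on the signed constants is necessary and sufficient for the simulation to be finite. This condition can be checked in polynomial space, and it extends the forward enumeration to an Ackermann-complete class. We have not implemented the algorithms. It would be useful to measure how large $K$ becomes in practice in the algorithm of Section~\ref{sec:main}, and to adapt the simulation test of~\cite{GMS19} so that it handles infinite families of constraints directly.

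\end{document}
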